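\documentclass[12pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Corr}{\operatorname{Corr}}

\title{Tripods and the Ising inverse problem in all dimensions}
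\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the inverse problem for the Ising model on every finite subset of $\Z^d$, $d\ge 2$: the correlations of the boundary spins determine all coupling constants and all external fields. It suffices to observe the boundary in three of the $2d$ directions. The couplings may have either sign, and the result extends to all finite spin spaces. The solution is nonrecursive. Each hidden spin is recovered from an intersection of six linear spaces, and the couplings satisfy a chamber ansatz. The solutions of Galashin--Pylyavskyy and ElMaazouz--George require a planar graph and zero field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega$ be a finite nonempty subset of $\Z^d$, where $d\ge2$, and let $\be_1,\dots,\be_d$ be the standard basis. We form a graph $G=(V,E)$ by joining nearest neighbors in $\Omega$ and attaching a \emph{leg} at $u\in\Omega$ for each direction $\delta\in\{-\be_1,\be_1,\be_2\}$ with $u+\delta\notin\Omega$. Every leg ends in its own \emph{boundary vertex}, which we draw at $u+\delta$. According to the direction, a boundary vertex is \emph{left}, \emph{right} or \emph{top}. We write
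\[
V=\Omega\sqcup\partial,\qquad \partial=\partial_L\sqcup\partial_R\sqcup\partial_T,
\]
and call the vertices of $\Omega$ \emph{hidden}. For example, a box has legs on three of its $2d$ faces.

An \emph{Ising model} on $\Omega$ consists of couplings $J:E\to\R$ and fields $h:V\to\R$, with $J_e\ne0$ whenever $e$ is parallel to $\be_1$ or $\be_2$. A configuration $s\in\{\pm1\}^V$ has probability
\[
\Prob(s):=\frac1Z\exp\Big(\sum_{e=uv\in E}J_es_us_v+\sum_{v\in V}h_vs_v\Big).
\]
The \emph{boundary correlations} are the expectations $\langle\prod_{b\in I}s_b\rangle$ for $I\subset\partial$. They are the Fourier coefficients of the law $\mu$ of the boundary spins, so the two carry the same information. Reversing the spin at a hidden vertex changes the signs of the field and of the couplings at that vertex, and does not change $\mu$. Writing $\mathcal I_\Omega$ for the set of Ising models on $\Omega$, we therefore have a map
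\[
\Corr_\Omega:\mathcal I_\Omega/\{\pm1\}^\Omega\longrightarrow\R^{\{\pm1\}^\partial},\qquad (J,h)\longmapsto\mu .
\]
The \emph{inverse problem} asks whether this map is injective, and how to invert it.

For ferromagnets in zero field on a reduced graph in a disk, Galashin--Pylyavskyy~\cite{GP} solved the inverse problem by removing one edge at a time. ElMaazouz--George~\cite{EG} found a nonrecursive solution, based on the twist of Muller--Speyer~\cite{MS} and on a chamber ansatz
\begin{equation}\label{eq:planar}
\tanh^2(2J_e)=\frac{C_uC_v}{A_e^2},\qquad e=uv,
\end{equation}
in which $C_u,C_v,A_e$ are twisted Pl\"ucker coordinates. Both solutions use the free-fermion structure of the planar model. There the boundary correlations are Pfaffians of two-point correlations~\cite{GBK}, and they define a point of an orthogonal Grassmannian. This structure is lost when $d\ge3$, and also in the plane when there is a field. To our knowledge, no uniqueness theorem was available in either case. The analogous problem for electrical networks is governed by a linear equation in every dimension; see \cite{CM,CIM} for the plane and \cite{DJ} for higher-dimensional boxes.

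In this paper we replace the Grassmannian by linear algebra on the space $\R^{\{\pm1\}^\partial}$ itself. There are two ingredients. First, for $A\subset\partial$, let $\cV_A$ be the space of all functions obtained from $\mu$ by applying a linear operator to the spins in $A$ alone:
\begin{equation}\label{eq:VA}
\cV_A:=\Big\{\sigma\mapsto\sum_{\alpha}N(\sigma_A,\alpha)\,\mu(\alpha,\sigma_{\partial\setminus A})\ :\ N\text{ a real matrix}\Big\}.
\end{equation}
To each hidden vertex $u$ we attach six explicit subsets of $\partial$, which depend only on the position of $u$ in $\Omega$ (Definition~\ref{def:six}). Let $\cW_u$ be the intersection of the six corresponding spaces $\cV_A$.

Second, the left and right boundary vertices are equal in number. For a function $\Phi$ of the boundary spins, let $[\Phi]$ be the square matrix obtained by summing $\Phi$ over the top spins, with rows indexed by the left spins and columns by the right spins. The matrix $T:=[\mu]$ turns out to be invertible, and we put
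\begin{equation}\label{eq:Theta}
\Theta(\Phi):=[\Phi]\,T^{-1},\qquad \cA_u:=\Theta(\cW_u)\quad(u\in\Omega),\qquad S_b:=\Theta(s_b\,\mu)\quad(b\in\partial).
\end{equation}
All these objects are computed from $\mu$ alone. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $d\ge2$ and every finite $\Omega\subset\Z^d$, the map $\Corr_\Omega$ is injective. In particular, the boundary correlations of a ferromagnet determine $J$ and $h$. More precisely, the following hold for every Ising model on $\Omega$.
\begin{enumerate}
\item For each $u\in\Omega$, the space $\cA_u$ is two-dimensional. It contains a traceless involution $S_u$, which is unique up to sign.
\item Let $e=uv$ be parallel to $\be_1$, and let $P_u,P_v$ be any nonzero multiples of $S_u,S_v$. Then
\begin{equation}\label{eq:chamber}
\tanh^2(2J_e)=\frac{\tr(P_u^2)\,\tr(P_v^2)}{\tr(P_uP_v)^2}.
\end{equation}
\item Up to the action of $\{\pm1\}^\Omega$, the law of all the spins is
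\begin{equation}\label{eq:fulllaw}
\Prob(s)=\bigg(\prod_{v\in\Omega\sqcup\partial_T}\frac{1+s_vS_v}{2}\cdot T\bigg)_{s_{\partial_L},\,s_{\partial_R}},
\end{equation}
where the factors are arranged by increasing first coordinate of $v$. All couplings and fields are Fourier coefficients of $\log\Prob$.
\end{enumerate}
\end{theorem}

We prove more in Theorem~\ref{thm:general}. The spins may take any finite number of values, so Potts models are included. The interactions in the directions $\be_3,\dots,\be_d$ may be arbitrary and unknown, of any range and involving any number of spins. The legs can be dispensed with (Corollary~\ref{cor:direct}), and three directions cannot be replaced by two (Example~\ref{ex:star}). If there are legs in all $2d$ directions and no coupling vanishes, then by symmetry \eqref{eq:chamber} gives a formula for every edge.

Formula \eqref{eq:chamber} has the shape of \eqref{eq:planar}. It is observed in \cite{EG} that \eqref{eq:planar} resembles the formula for a partial correlation. In \eqref{eq:chamber}, the number $\coth(2J_e)$ is, up to sign, the correlation coefficient of $P_u$ and $P_v$ with respect to the indefinite trace form.

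Theorem~\ref{thm:main} uses boundary correlations of all orders. In the setting of \cite{GP,EG} this is the same as using two-point correlations, but in general it is not. From two-point correlations alone we prove only that a generic ferromagnet on a box is determined up to finitely many possibilities (Proposition~\ref{prop:twopoint}).

The proof cuts $\Omega$ into three pieces which meet at a given hidden vertex; we call this a \emph{tripod}. Recovering a hidden variable from three views of it is the idea behind Kruskal's theorem~\cite{Kr} and its uses in statistics~\cite{Ch,AMR}. There the three views are independent given the hidden variable. Ours are not, since any two pieces share a wall. What we compute instead is the centroid, or $111$-algebra~\cite{JLP}, of a direct sum of matrix multiplication tensors. The condition that we impose on each piece is zero forcing, familiar from quantum control~\cite{BG} and from the layering of electrical networks~\cite{Je}. Representing a hidden spin by an operator on part of the boundary is similar to operator pushing in holographic codes~\cite{PYHP}.

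\subsection*{Open problems}

\begin{problem}
In zero field, do the two-point boundary correlations determine every ferromagnet on a box in $\Z^3$?
\end{problem}

\begin{problem}
Describe the image of $\Corr_\Omega$ by equations and inequalities, as is done for the disk in \cite{GP}.
\end{problem}

\begin{problem}
The results of Section~\ref{sec:tripods} hold for arbitrary graphs. Find the graphs on which the boundary correlations determine the couplings. A first case is that of lattices with general finite-range interactions.
\end{problem}

\subsection*{Organization of the paper}
Section~\ref{sec:background} sets up spin systems and their transfer matrices. Section~\ref{sec:tripods} introduces sweeps and tripods. In Section~\ref{sec:main} we construct tripods in the lattice, prove Theorem~\ref{thm:main}, and give an algorithm and examples. Section~\ref{sec:twopoint} treats two-point correlations.

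\section{Background on spin systems and transfer matrices}\label{sec:background}

\subsection{Spin systems}
Fix a finite set $Q$ of \emph{states}. A \emph{spin system} has a finite vertex set $V=\Omega\sqcup\partial$ and a finite family of \emph{factors}. A factor $f$ has a \emph{support}, which is a subset of $V$ meeting $\Omega$, and a \emph{weight} $w_f$, which is a positive function of the spins in the support. An \emph{edge} is a factor with a two-element support whose weight is an invertible $Q\times Q$ matrix. We assume that each boundary vertex belongs to exactly one factor, and that this factor is an edge, called its \emph{leg}. A configuration $s\in Q^V$ has probability
\[
\Prob(s):=\frac1Z\prod_fw_f(s).
\]
For a function $\phi$ of the spins, define $\mu[\phi]\in\R^{Q^\partial}$ by
\[
\mu[\phi](\sigma):=\sum_{s:\,s_\partial=\sigma}\phi(s)\,\Prob(s).
\]
The \emph{boundary law} is $\mu:=\mu[1]$. The spaces $\cV_A$ are defined by \eqref{eq:VA}.

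\begin{definition}\label{def:lattice}
Let $H$ be a finite set, and let $\Omega\subset\Z^2\times H$ be finite and nonempty. We write points as $(x,y,z)$, call $x$ the \emph{abscissa}, and let $\be_1,\be_2$ act on $x,y$. Define $\partial=\partial_L\sqcup\partial_R\sqcup\partial_T$ as in the introduction. A \emph{lattice spin system} on $\Omega$ has the following factors:
\begin{enumerate}
\item a \emph{horizontal} edge for each pair $\{u,u+\be_1\}\subset\Omega$ and for each left or right leg;
\item a \emph{vertical} edge for each pair $\{u,u+\be_2\}\subset\Omega$ and for each top leg;
\item a factor with arbitrary positive weight for each nonempty \emph{column} $\Omega\cap(\{(x,y)\}\times H)$.
\end{enumerate}
\end{definition}

An Ising model on $\Omega\subset\Z^d$ is a lattice spin system, with $H$ a finite subset of $\Z^{d-2}$. The matrix $(e^{J_ess'})_{s,s'=\pm1}$ is invertible when $J_e\neq0$. The fields at hidden vertices and the couplings in the directions $\be_3,\dots,\be_d$ go into the columns, and the field at a boundary vertex goes into its leg.

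\subsection{Transfer matrices}
Consider a lattice spin system. The horizontal edges form disjoint paths, each running from a left boundary vertex to a right one. We call these paths \emph{rows} and denote the set of rows by $\cR$. Thus $Q^{\partial_L}\cong Q^{\cR}\cong Q^{\partial_R}$. We define $[\Phi]$ and $T=[\mu]$ as in the introduction.

Let $V_x$ be the set of vertices of $\Omega\sqcup\partial_L\sqcup\partial_R$ with abscissa $x$. They lie on distinct rows. Hence a function $\phi$ of the spins in $V_x$ can be read as a function on $Q^\cR$, and we write $\hat\phi$ for the corresponding diagonal matrix.

For a row $r$, let $B_{x,r}$ be the weight matrix of the edge of $r$ from abscissa $x-1$ to abscissa $x$, or the identity matrix if there is no such edge. Put $B_x:=\bigotimes_{r\in\cR}B_{x,r}$. Multiply the weights of all columns and vertical edges with abscissa $x$, and sum over the top spins with abscissa $x$. The result is a positive function of the hidden spins in $V_x$; let $D_x$ be its diagonal matrix. Finally, put
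\[
T_x:=\cdots B_{x-1}D_{x-1}B_xD_x .
\]
All but finitely many of the matrices $B_x,D_x$ are the identity.

\begin{lemma}\label{lem:transfer}
The matrix $T$ is invertible, so that $\Theta(\Phi)=[\Phi]T^{-1}$ is defined. Moreover:
\begin{enumerate}
\item If $\phi$ is a function of the spins in $V_x$, then $\Theta(\mu[\phi])=T_x\hat\phi\,T_x^{-1}$. In particular, the map $\phi\mapsto\mu[\phi]$ is injective on such functions.
\item Put $E_{v,a}:=\Theta(\mu[\one_{s_v=a}])$ for $v\in V$ and $a\in Q$. Then
\[
\Prob(s)=\Big(\prod_{v\in\Omega\sqcup\partial_T}E_{v,s_v}\cdot T\Big)_{s_{\partial_L},\,s_{\partial_R}},
\]
where the factors are arranged by increasing abscissa.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing over the spins one abscissa at a time gives $Z\,T=\prod_xB_xD_x$, in increasing order of $x$. In this product, the intermediate index at $D_x$ records one spin for each row. It is the spin at the vertex of the row with abscissa $x$ if there is one. Otherwise it is the left boundary spin if the row has not begun, and the right boundary spin if the row has ended. Each $B_x$ and $D_x$ is invertible, hence so is $T$.

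Multiplying $\Prob$ by a function $\phi$ of the spins in $V_x$ amounts to inserting $\hat\phi$ after $D_x$. So if $\phi_i$ is a function of the spins in $V_{x_i}$ and $x_1\le\dots\le x_k$, then
\begin{equation}\label{eq:ordered}
\big[\mu[\phi_1\cdots\phi_k]\big]=\big(T_{x_1}\hat\phi_1T_{x_1}^{-1}\big)\cdots\big(T_{x_k}\hat\phi_kT_{x_k}^{-1}\big)\,T .
\end{equation}
The case $k=1$ is (1).

Now let $b$ be a top vertex attached to $u$. The spin $s_b$ occurs only in its leg, and it is summed over in forming $[\,\cdot\,]$. Therefore, for any function $\psi$ which does not depend on $s_b$, replacing $\one_{s_b=a}$ by the function $\Prob(s_b=a\mid s_u)$ of $s_u$ does not change $[\mu[\one_{s_b=a}\psi]]$. After making this replacement for every top vertex, (2) follows from \eqref{eq:ordered}.
\end{proof}

\section{Sweeps and tripods}\label{sec:tripods}

In this section the spin system is arbitrary.

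\subsection{Sweeps}

\begin{definition}
A \emph{region} consists of a set $R$ of factors and sets $F\subset W\subset\Omega$ such that
\begin{enumerate}
\item the hidden vertices of every factor in $R$ lie in $W$;
\item every factor containing a vertex of $W\setminus F$ belongs to $R$.
\end{enumerate}
We call $F$ the \emph{front} and $W\setminus F$ the \emph{interior}. The \emph{boundary} $A$ of the region is the set of boundary vertices whose legs are in $R$. The \emph{matrix} of the region is the linear map $M:\R^{Q^F}\to\R^{Q^A}$ given by
\[
(M\phi)(s_A):=\sum_{s_W}\phi(s_F)\prod_{f\in R}w_f(s).
\]
\end{definition}

\begin{definition}
A \emph{sweep} of a region is an ordering $v_1,\dots,v_N$ of $W$ together with edges $e_k=\{p_k,v_k\}\in R$ with the following property. Put $K_k:=A\cup\{v_1,\dots,v_k\}$. Then $p_k\in K_{k-1}\setminus F$, and every factor other than $e_k$ which contains $p_k$ is supported in $K_{k-1}$.
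\end{definition}

\begin{lemma}\label{lem:sweep}
If a region has a sweep, then its matrix is injective.
\end{lemma}

\begin{proof}
Given $\phi\in\R^{Q^F}$, define a function $\Phi_k$ of the spins in $K_k$ by
\[
\Phi_k:=\sum_{s_{W\setminus K_k}}\phi(s_F)\prod_{f}w_f(s),
\]
where $f$ runs over the factors in $R$ that are not supported in $K_k$. Then $\Phi_0=M\phi$ and $\Phi_N=\phi(s_F)$. Let $g_k>0$ be the product of the weights of the factors in $R\setminus\{e_k\}$ which are supported in $K_k$ but not in $K_{k-1}$. We have
\[
\Phi_{k-1}=\sum_{s_{v_k}}w_{e_k}(s_{p_k},s_{v_k})\,g_k\,\Phi_k .
\]
By the definition of a sweep, neither $g_k$ nor $\Phi_k$ depends on $s_{p_k}$. Fix all the spins in $K_{k-1}$ except $s_{p_k}$. The last display is then the product of the invertible matrix $w_{e_k}$ with the vector $g_k\Phi_k$, indexed by $s_{v_k}$. So $\Phi_{k-1}=0$ implies $\Phi_k=0$. By induction, $M\phi=0$ implies $\phi=0$.
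\end{proof}

\subsection{Tripods}

\begin{definition}
A \emph{tripod} is a triple of regions $(R_i,W_i,F_i)$, $i=1,2,3$, each of which has a sweep, such that
\begin{enumerate}
\item every factor belongs to exactly one $R_i$;
\item $\Omega=W_1\cup W_2\cup W_3$, and $F_i=W_i\cap(W_j\cup W_k)$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{enumerate}
Its \emph{center} is $U:=W_1\cap W_2\cap W_3$, and its \emph{walls} are the sets $F_{ij}:=(W_i\cap W_j)\setminus U$.
\end{definition}

Thus $F_i=U\sqcup F_{ij}\sqcup F_{ik}$, and the boundaries $A_1,A_2,A_3$ of the three regions partition $\partial$. The next proposition says that the center is visible from the boundary, and that the walls are not.

\begin{proposition}\label{prop:tripod}
For every tripod,
\[
\cV_{A_1}\cap\cV_{A_2}\cap\cV_{A_3}=\big\{\mu[\phi]\ :\ \phi\text{ is a function of the spins in }U\big\}.
\]
\end{proposition}

\begin{proof}
Let $M_i$ be the matrix of the $i$th region, and let $M:=M_1\otimes M_2\otimes M_3$. Call a triple $(\xi_1,\xi_2,\xi_3)\in Q^{F_1}\times Q^{F_2}\times Q^{F_3}$ \emph{compatible} if $\xi_i$ and $\xi_j$ agree on $F_i\cap F_j$ for all $i,j$. For a function $\phi$ on $Q^U$, let $\Delta_\phi$ be the function which equals $\phi(\xi_1|_U)$ on compatible triples and $0$ on the others. Put $\Delta:=\Delta_1$. Summing first over the three interiors gives
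\begin{equation}\label{eq:factor}
Z\,\mu[\phi]=M\Delta_\phi .
\end{equation}
By Lemma~\ref{lem:sweep}, each $M_i$ has a left inverse $M_i^-$. Hence every linear map $\R^{Q^{F_1}}\to\R^{Q^{A_1}}$ factors through $M_1$, and
\begin{equation}\label{eq:VA1}
\cV_{A_1}=\big\{(N\otimes M_2\otimes M_3)\Delta\ :\ N\in\operatorname{Hom}(\R^{Q^{F_1}},\R^{Q^{A_1}})\big\}.
\end{equation}
The same holds for $A_2$ and $A_3$. Since $U\subset F_1$, we may take for $N$ the composition of multiplication by $\phi$ with $M_1$. This shows that $\mu[\phi]\in\cV_{A_1}$, and similarly for the other two spaces.

Conversely, let $\Phi$ lie in all three spaces. By \eqref{eq:VA1} and its two analogs, $\Phi$ lies in the image of $M_i$ in the $i$th tensor factor, for each $i$. So $\Phi=M\Psi$ for some $\Psi$. Applying $M_1^-\otimes M_2^-\otimes M_3^-$ to the three expressions for $\Phi$, we obtain
\[
\Psi=(N_1\otimes1\otimes1)\Delta=(1\otimes N_2\otimes1)\Delta=(1\otimes1\otimes N_3)\Delta
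\]
for some square matrices $N_i$.

The first expression shows that $\Psi(\xi_1,\xi_2,\xi_3)=0$ unless $\xi_2$ and $\xi_3$ agree on $U\sqcup F_{23}$. When they do agree, it gives $\Psi(\xi_1,\xi_2,\xi_3)=N_1(\xi_1,\xi_1')$, where $\xi_1'\in Q^{F_1}$ equals $\xi_2$ on $U\sqcup F_{12}$ and equals $\xi_3$ on $F_{13}$. This value does not depend on the common restriction of $\xi_2$ and $\xi_3$ to $F_{23}$. The other two expressions give the corresponding statements for $F_{13}$ and $F_{12}$.

So $\Psi$ is supported on compatible triples, and on them it does not depend on the spins in any of the three walls. That is, $\Psi=\Delta_\phi$ for some $\phi$. By \eqref{eq:factor}, $\Phi=\mu[Z\phi]$.
\end{proof}

\section{The hidden spin algebras and the chamber ansatz}\label{sec:main}

We now return to a lattice spin system on $\Omega\subset\Z^2\times H$.

\subsection{Tripods in the lattice}
Fix $u=(x_0,y_0,z_0)\in\Omega$ and a function $\rho:H\to\{0,1\}$, and put
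\[
g(x,y,z):=y-y_0-|x-x_0|-\rho(z).
\]
We evaluate $g$ and $x$ at a boundary vertex by using the point at which it is drawn. The key property is that
\begin{equation}\label{eq:lip}
\text{each of $g$ and $x$ varies by at most $1$ on the support of any factor.}
\end{equation}
Let $R_1$ be the set of factors which contain a vertex with $g>0$. Let $R_2$ be the set of remaining factors on whose support $x\le x_0$, and let $R_3$ consist of all the others. Put
\[
W_1:=\Omega\cap\{g\ge0\},\qquad W_2:=\Omega\cap\{g\le0,\ x\le x_0\},\qquad W_3:=\Omega\cap\{g\le0,\ x\ge x_0\},
\]
and $F_i:=W_i\cap(W_j\cup W_k)$. Thus $W_1$ is a wedge opening upwards, and $W_2,W_3$ are the left and right halves of what remains.

\begin{lemma}\label{lem:lattice}
The triples $(R_i,W_i,F_i)$ form a tripod with center
\[
U_\rho=\Omega\cap\{(x_0,\,y_0+\rho(z),\,z):z\in H\}.
\]
\end{lemma}

\begin{proof}
The three interiors are the parts of $\Omega$ in
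\[
\{g>0\},\qquad\{g<0,\ x<x_0\},\qquad\{g<0,\ x>x_0\}.
\]
By \eqref{eq:lip}, the hidden vertices of a factor in $R_i$ lie in $W_i$, and a factor containing an interior vertex of $W_i$ lies in $R_i$. So the three triples are regions. The two conditions for a tripod and the formula for the center are clear. It remains to find the sweeps.

Order $W_1$ by decreasing $y$. For $v\in W_1$, take the vertical edge $\{p,v\}$ with $p$ at $v+\be_2$. This edge exists, and it is a top leg if $v+\be_2\notin\Omega$. Since $g(p)=g(v)+1>0$, the edge is in $R_1$ and $p\notin F_1$. If $p$ is a boundary vertex, then it lies in no other factor. If $p$ is hidden, then it is interior, so all factors containing it are in $R_1$. Apart from $\{p,v\}$, these are the column of $p$, its two horizontal edges, and the vertical edge above it. Their hidden vertices lie in $W_1$ and are higher than $v$, so they precede $v$. Their boundary vertices lie in $A_1$. This is a sweep.

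Order $W_2$ by increasing $x$. For $v\in W_2$, take the horizontal edge $\{p,v\}$ with $p$ at $v-\be_1$. Since $x(v)\le x_0$, we have $x(p)<x_0$ and $g(p)=g(v)-1<0$. So the edge is in $R_2$ and $p\notin F_2$. If $p$ is hidden, then it is interior. In that case every other factor containing $p$ is in $R_2$ and is supported at abscissas less than $x(v)$. This is a sweep of the second region.

For the third region, order $W_3$ by decreasing $x$ and take $p$ at $v+\be_1$. The verification is the same.
\end{proof}

\subsection{The hidden spin algebras}
When $|H|>1$, the center $U_\rho$ usually contains more than one vertex. We isolate $u$ by using two tripods.

\begin{definition}\label{def:six}
For $u=(x_0,y_0,z_0)\in\Omega$, define $\rho_0,\rho_1:H\to\{0,1\}$ by $\rho_0(z):=0$ and $\rho_1(z):=\one_{z\ne z_0}$. Let $A_1^\rho,A_2^\rho,A_3^\rho$ be the boundaries of the regions in Lemma~\ref{lem:lattice}. Put
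\[
\cW_u:=\bigcap_{\rho\in\{\rho_0,\rho_1\}}\ \bigcap_{i=1}^3\cV_{A_i^\rho},\qquad\cA_u:=\Theta(\cW_u).
\]
We call $\cA_u$ the \emph{hidden spin algebra} at $u$.
\end{definition}

\begin{proposition}\label{prop:algebra}
The space $\cW_u$ consists of the functions $\mu[\phi]$, where $\phi$ is a function of $s_u$. The space $\cA_u$ is a matrix algebra isomorphic to $\R^Q$, and its minimal idempotents are the matrices $E_{u,a}$, $a\in Q$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:tripod} and Lemma~\ref{lem:lattice}, a function lies in $\cW_u$ if and only if it can be written both as $\mu[\phi_0]$ and as $\mu[\phi_1]$, where $\phi_i$ is a function of the spins in $U_{\rho_i}$. Both centers are contained in $V_{x_0}$, so $\phi_0=\phi_1$ by Lemma~\ref{lem:transfer}(1). This function depends only on the spins in $U_{\rho_0}\cap U_{\rho_1}=\{u\}$, which proves the first claim.

By Lemma~\ref{lem:transfer}(1) again, the map $\phi\mapsto\Theta(\mu[\phi])=T_{x_0}\hat\phi\,T_{x_0}^{-1}$ is an isomorphism of algebras from the functions of $s_u$ onto $\cA_u$. The minimal idempotents among the functions of $s_u$ are the indicators $\one_{s_u=a}$.
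\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:general}
Let $\Prob$ and $\Prob'$ be the laws of two lattice spin systems on the same set $\Omega\subset\Z^2\times H$, with the same set of states $Q$. If their boundary laws are equal, then $\Prob'$ is obtained from $\Prob$ by permuting the states at each hidden vertex.
\end{theorem}

\begin{proof}
The matrix $T$, the algebras $\cA_u$, and the matrices $E_{b,a}$ for $b\in\partial_T$ are defined in terms of the boundary law, so they are the same for the two systems. By Proposition~\ref{prop:algebra}, the sets $\{E_{u,a}:a\in Q\}$ are then the same for each $u\in\Omega$. After permuting the states at each hidden vertex of the second system, all the matrices $E_{u,a}$ agree. Now Lemma~\ref{lem:transfer}(2) gives $\Prob'=\Prob$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $Q=\{\pm1\}$, so a permutation of the states is a spin reversal. The law $\Prob$ determines $J$ and $h$, since they are the coefficients of the monomials $s_us_v$ and $s_v$ in $\log\Prob$. Hence $\Corr_\Omega$ is injective by Theorem~\ref{thm:general}. Every hidden vertex is joined to $\partial$ by a horizontal path. So each orbit of $\{\pm1\}^\Omega$ contains at most one model whose horizontal couplings are all positive, which proves the claim about ferromagnets.

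For $v\in V$, put $S_v:=\Theta(\mu[s_v])$; for boundary vertices this agrees with \eqref{eq:Theta}. If $v$ has abscissa $x$ and lies on the row $r$, then Lemma~\ref{lem:transfer}(1) gives
\[
S_v=T_x\,\zeta_r\,T_x^{-1},
\]
where $\zeta_r$ acts as $\zeta:=\operatorname{diag}(1,-1)$ on the $r$th tensor factor and as the identity on the others. So $S_v$ is a traceless involution. By Proposition~\ref{prop:algebra}, $\cA_u$ is spanned by $1$ and $S_u$ for $u\in\Omega$. This proves (1).

Let $e=uv$ be the edge of the row $r$ from abscissa $x-1$ to abscissa $x$. Since $T_x=T_{x-1}B_xD_x$ and $D_x$ commutes with $\zeta_r$, we have
\[
\tr(S_uS_v)=\tr(\zeta_rB_x\zeta_rB_x^{-1})=2^{|\cR|-1}\tr(\zeta w_e\zeta w_e^{-1}).
\]
The last trace does not change when $w_e$ is multiplied on either side by an invertible diagonal matrix. We may therefore ignore the boundary field if $e$ is a leg, and take $w_e=\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$ with $a=\exp(J_e)$ and $b=\exp(-J_e)$. Then
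\begin{equation}\label{eq:coth}
2^{-|\cR|}\tr(S_uS_v)=\frac{a^2+b^2}{a^2-b^2}=\coth(2J_e).
\end{equation}
Together with $\tr(S_u^2)=\tr(S_v^2)=2^{|\cR|}$, this proves (2).

Finally, $E_{v,a}=(1+aS_v)/2$ for $a=\pm1$, so \eqref{eq:fulllaw} is Lemma~\ref{lem:transfer}(2). Replacing $S_u$ by $-S_u$ reverses the spin at $u$. This proves (3).
\end{proof}

Instead of attaching legs, one may observe the outermost spins of $\Omega$ directly.

\begin{corollary}\label{cor:direct}
Consider an Ising model on the nearest-neighbor graph of a finite set $\Omega\subset\Z^d$, without legs, whose couplings in the directions $\be_1,\be_2$ are nonzero. Let $\Gamma$ be the set of $u\in\Omega$ such that one of $u-\be_1$, $u+\be_1$, $u+\be_2$ is not in $\Omega$. Then the law of the spins in $\Gamma$ determines all couplings and fields, up to spin reversals in $\Omega\setminus\Gamma$.
\end{corollary}

\begin{proof}
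Attach the legs, giving them coupling $1$ and giving the boundary vertices field $0$. The boundary spins are then independent noisy copies of spins in $\Gamma$, so their law is determined by the law of the spins in $\Gamma$. Apply Theorem~\ref{thm:main}. The known signs of the couplings on the legs exclude reversals in $\Gamma$.
\end{proof}

The reconstruction can be summarized as follows. Different hidden vertices are treated independently of each other, apart from a choice of signs.

\begin{algorithm}
The input is $\Omega$ and the boundary law $\mu$ of a ferromagnet on $\Omega$.
\begin{enumerate}
\item Compute $T=[\mu]$ and the matrices $S_b=[s_b\,\mu]\,T^{-1}$ for $b\in\partial$.
\item For each $u\in\Omega$, compute the intersection $\cW_u$ of Definition~\ref{def:six} and a traceless involution $S_u\in[\cW_u]\,T^{-1}$.
\item Choose the signs of the $S_u$ so that $\tr(S_uS_v)>0$ on every horizontal edge. The horizontal couplings are given by \eqref{eq:coth}.
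\item For any edge $uv$, evaluate \eqref{eq:fulllaw} at the four configurations which equal $+1$ away from $u$ and $v$. With the obvious notation,
\[
J_{uv}=\frac14\log\frac{\Prob(+,+)\,\Prob(-,-)}{\Prob(+,-)\,\Prob(-,+)}.
\]
\item For any vertex $v$, evaluate \eqref{eq:fulllaw} at the two configurations which equal $+1$ away from $v$. Then $h_v=\frac12\log\big(\Prob(+)/\Prob(-)\big)-\sum_{u\sim v}J_{uv}$.
\end{enumerate}
\end{algorithm}

\subsection{Examples}

\begin{example}[One hidden vertex]\label{ex:star}
Let $\Omega=\{u\}$ and $h=0$. Let $a,b,c$ be the left, right and top vertices, and write $m_{ab}:=\langle s_as_b\rangle$, and so on. We have $S_c=\tanh(J_{uc})S_u$, so we may take $P_u=S_c$. In the basis $1,s_a$ of functions of the left spin,
\[
S_a=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad P_u=\begin{pmatrix}0&m_{bc}/m_{ab}\\m_{ac}&0\end{pmatrix}.
\]
Formula \eqref{eq:chamber} becomes
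\[
\tanh^2(2J_{au})=\frac{4\,m_{ab}m_{ac}m_{bc}}{(m_{ab}m_{ac}+m_{bc})^2}.
\]
This agrees with $m_{ab}=\tanh(J_{au})\tanh(J_{ub})$ and its two analogs. If one of the three legs is removed, then only the product of the two remaining hyperbolic tangents is determined. So two directions do not suffice in Theorem~\ref{thm:main}.
\end{example}

\begin{example}[A $3\times3$ square]
Let $\Omega=\{-1,0,1\}^2$ and $u=(0,0)$, with arbitrary fields. Here $H$ is a point, so the two tripods coincide. The boundaries of the three regions are $\partial_T$, $\partial_L$ and $\partial_R$. The center is $\{u\}$, and the walls are the single vertices $(-1,1)$, $(1,1)$ and $(0,-1)$. By \eqref{eq:factor}, the $8\times8\times8$ tensor $\mu$ is isomorphic to the direct sum of two copies of the $2\times2$ matrix multiplication tensor. The two summands are $\mu[\one_{s_u=1}]$ and $\mu[\one_{s_u=-1}]$, and they span $\cW_u$.
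\end{example}

\section{Two-point correlations}\label{sec:twopoint}

We finish with a weaker statement which uses only the data of \cite{GP,EG}. In this section $\Omega\subset\Z^d$ is a box with legs in the four directions $\pm\be_1,\pm\be_2$, and $h=0$. The two-point correlations $m_{ab}=\langle s_as_b\rangle$, for $a,b\in\partial$, are rational functions of the variables $t_e:=\tanh J_e$. They are regular on $[0,1]^E$.

We use one result of \cite{GP}, of which \cite{EG} gives a second proof. Call a graph in a disk \emph{reduced} if its medial strands have no closed loops, no self-intersections, and no two of them cross twice. On a reduced graph, the map from positive couplings to two-point boundary correlations is injective.

\begin{proposition}\label{prop:twopoint}
For all $t\in(0,1)^E$ outside a proper algebraic subset, only finitely many ferromagnets on $\Omega$ have the same two-point boundary correlations as $t$.
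\end{proposition}

\begin{proof}
A rational map whose differential is injective at one point is generically finite. So it suffices to find one such point.

Split $\Omega$ into \emph{layers} parallel to $\be_1$ and $\be_2$, and set $t_e=0$ on all edges between layers. The layers are then independent, and each is invariant under reversing all its spins. Hence $\partial m_{ab}/\partial t_e$ vanishes at this point except in two cases: when $a$, $b$ and $e$ lie in one layer, and when $e$ joins the layer of $a$ to the layer of $b$. The Jacobian is therefore block diagonal. We show that each block is injective for generic couplings inside the layers; then all blocks are injective simultaneously.

A layer is a rectangular grid with legs. Its medial strands are straight diagonal segments, so it is reduced. Its two-point map is thus injective, and by the constant rank theorem the differential of this map is generically injective.

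Now take two adjacent layers, and an edge $e=uv$ with $u$ in the first and $v$ in the second. For boundary vertices $a$ in the first layer and $b$ in the second,
\[
\frac{\partial m_{ab}}{\partial t_e}=\langle s_as_u\rangle\,\langle s_vs_b\rangle .
\]
Restrict to left vertices $a$ and top vertices $b$. This gives a square submatrix, since an edge $e$ is specified by its first two coordinates. Its determinant is a rational function of the couplings in the two layers. To see that it is nonzero, keep only the horizontal couplings of the first layer and the vertical couplings of the second, and set the others to zero. The entry above is then positive if $u$ is on the horizontal line through $a$ and $v$ is on the vertical line through $b$, and it is zero otherwise. So the submatrix becomes diagonal with positive diagonal entries.
\end{proof}

\end{document}
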